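\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\as}{\alpha^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Price of Not Knowing $\Delta$ in Online Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that online edge coloring under edge arrivals requires $(\as-o(1))\Delta$ colors when the maximum degree $\Delta$ is unknown, for an explicit constant $\as=1.8084\ldots$. This holds for randomized algorithms, on bipartite graphs with $\Delta=\Theta(n)$. It improves the $1.606$ lower bound of (Cohen, Peng and Wajc, FOCS19), and shows that edge arrivals are strictly harder than vertex arrivals, for which the ratio $1.777$ is attainable. The bound persists if the algorithm is shown the entire edge sequence in advance, and only the point at which the input stops is hidden. In that setting we prove that $\as$ is exactly the optimal ratio.
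\end{abstract}

\section{Introduction}

The edges of a simple graph of maximum degree $\Delta$ can be properly colored with $\Delta+1$ colors \cite{vizing}, and those of a bipartite multigraph with $\Delta$ colors \cite{konig}. Online, the greedy algorithm uses at most $2\Delta-1$ colors, which cannot be improved for small $\Delta$ \cite{bmn}. For $\Delta=\omega(\log n)$, on the other hand, $(1+o(1))\Delta$ colors suffice. This was shown first for one-sided vertex arrivals in bipartite graphs \cite{cpw,simple}, then for edge arrivals in general graphs \cite{easy}, and finally for deterministic algorithms \cite{sharp}. Thus the arrival model does not affect the optimal ratio, although it does for online matching \cite{gkmsw}.

All of these $(1+o(1))\Delta$ algorithms are told $\Delta$, which is essentially the value of the optimum. Without this information, any prefix of the input may turn out to be the whole input, and must be colored well relative to \emph{its own} maximum degree. Cohen, Peng and Wajc \cite{cpw} showed that the optimal ratio for one-sided vertex arrivals then becomes $e/(e-1)\approx1.582$. For vertex arrivals in general graphs they proved a lower bound of $1.606$ and gave a fractional algorithm with ratio $1.777$, which Blikstad, Svensson, Vintan and Wajc \cite{easy} turned into an integral one. These papers leave the ratio for edge arrivals between $1.606$ and $2$.

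Our results involve the constant
\begin{equation}\label{eq:const}
\as:=\frac{4}{\max\limits_{0\le t\le 1/\sqrt3}\;\bigl[\,2-6t^2+(\pi-6\arctan t)(t+t^3)\,\bigr]}=1.8084\ldots
\end{equation}

\begin{theorem}[See Theorem~\ref{thm:lower}]\label{thm:intro-lower}
Let $\alpha<\as$. Under edge arrivals with unknown $\Delta$, no randomized online algorithm uses at most $\alpha\Delta$ colors on all inputs, either in expectation or with high probability. This is true against an oblivious adversary, on simple bipartite graphs with $\Delta=\Theta(n)$.
\end{theorem}

As $\as>1.777$, the two arrival models have different optimal ratios once $\Delta$ is unknown. (A separation of this kind was raised as a possibility for known $\Delta$ in \cite{bgw}, and ruled out there by \cite{easy}.)

The hard input is a single fixed edge sequence, so the only uncertainty we exploit is where it stops. Our second theorem shows that $\as$ is the exact cost of this uncertainty.

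\begin{theorem}[See Theorem~\ref{thm:upper}]\label{thm:intro-upper}
Given a simple graph and an order on its edges, one can compute in deterministic polynomial time a proper edge coloring in which every prefix $H$ of the order receives at most $\as\Delta(H)+O(\sqrt{\Delta(H)})$ colors.
\end{theorem}

The algorithm of Theorem~\ref{thm:intro-upper} reads the whole sequence before coloring. We do not prove that a fully online algorithm attains $\as$, and this remains open. The theorem does show that a stronger online lower bound would have to hide \emph{which} edges come next, and not only how many.

We prove both theorems by showing that the problem is equivalent to a small game, in which an interval is repeatedly divided between two players, and then solving the game. Several ingredients come from earlier work. Our linear program is the relaxation of \cite{cpw}, who also derived lower bounds through LP duality. We round it by grouping colors into blocks and applying the argument of Beck and Fiala \cite{bf}, much as Rohwedder and Schnaars \cite{rs} do for coflow scheduling. We pass from sets to dual vectors by the Lov\'asz extension \cite{lovasz}. The game itself resembles a two-sided, repeated form of randomized ski rental \cite{kmmo}.

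\section{Optimal edge coloring with an unknown stopping time}\label{sec:upper}

\paragraph{Problem statement.}
Let $G$ be a simple graph or a bipartite multigraph, in which each edge $e$ has a positive integer \emph{deadline} $d(e)$. The deadlines are \emph{admissible} if, for every $s$, each vertex has at most $s$ edges of deadline at most $s$. We seek a proper coloring by positive integers in which the color of $e$ is at most about $\alpha\cdot d(e)$. Coloring greedily in order of deadline gives the bound $2d(e)-1$.

Given an order $e_1,\dots,e_m$, let $d(e_i)$ be the maximum degree of $\{e_1,\dots,e_i\}$. These deadlines are admissible, so Theorem~\ref{thm:intro-upper} is a special case of this problem. Capping all deadlines at $\Delta(G)$ preserves admissibility, so we may assume that they are polynomially bounded.

\paragraph{Our algorithm.}
We first spread each edge fractionally over the indices up to its deadline:
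\begin{equation}\label{eq:lp}
\text{minimize } z\quad\text{subject to}\quad
\sum_{t=1}^{d(e)}x_{et}=1\ \ \forall e,\qquad
\sum_{e\ni v:\ d(e)\ge t}x_{et}\le z\ \ \forall v,t,\qquad x\ge0 .
\end{equation}
We then group the indices into blocks, assign each edge to a single block, and color the blocks separately. Below, a variable is \emph{fractional} if it lies in $(0,1)$.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\begin{algorithm}\label{alg}\leavevmode
\begin{itemize}
\item Solve \eqref{eq:lp}. For each edge $e$ and each $j\ge1$, let $X_{ej}$ be the sum of $x_{et}$ over $(j-1)^2<t\le j^2$.
\item While some $X_{ej}$ is fractional, do the following. Call a pair $(v,j)$ active if at least five of the variables $X_{ej}$ with $e\ni v$ are fractional. Move the fractional variables in a nonzero direction that preserves $\sum_jX_{ej}$ for every $e$ and $\sum_{e\ni v}X_{ej}$ for every active $(v,j)$, until one of them reaches $0$ or $1$.
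\item For $j=1,2,\dots$, color the subgraph $\{e:X_{ej}=1\}$ by Vizing's or K\"onig's theorem, using the smallest colors not used for earlier blocks.
\end{itemize}
\end{algorithm}
\end{mdframed}

\begin{observation}\label{obs:round}
Let $z$ be the optimum of \eqref{eq:lp}. Algorithm~\ref{alg} runs in polynomial time and outputs a proper coloring, in which each edge $e$ has color at most $zj^2+5j$ for $j=\lceil\sqrt{d(e)}\,\rceil$.
\end{observation}
\begin{proof}
If there are $F>0$ fractional variables, then at most $F/2$ edges have a fractional variable, and at most $2F/5$ pairs are active. There are thus fewer than $F$ equations to preserve, so a direction exists. Once a pair is inactive, its sum increases by at most $4$. Hence block $j$ has maximum degree at most $z(2j-1)+4$ and uses at most $z(2j-1)+5$ colors. Variables equal to zero never change, so $e$ is placed in one of the first $\lceil\sqrt{d(e)}\,\rceil$ blocks.
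\end{proof}

\paragraph{Analysis overview.}
It remains to show that $z\le\as$, for which we use the following game. In each round $s=1,2,\dots$ an adversary \emph{awards} the round to one of two players, Left and Right. Let $S$ be the set of rounds awarded to Left. A \emph{strategy} then chooses a number $\kappa_s(S)\in[0,1]$, which may depend only on $s$ and $S\cap[s]$. In round $s$, Left \emph{holds} $[0,\kappa_s)$ and Right holds $(\kappa_s,1]$.

A player's \emph{cost} is the integral, over $\theta\in[0,1]$, of the index of the last round in which it held $\theta$ (zero if it never did). A strategy is \emph{$\alpha$-affordable} if each player's cost is always at most $\alpha$ times the number of rounds awarded to it. Equivalently, for all $S$ and $N$,
\begin{equation}\label{eq:afford}
\sum_{t=1}^N\max_{t\le s\le N}\kappa_s(S)\le\alpha\,|S\cap[N]|
\qquad\text{and}\qquad
\sum_{t=1}^N\max_{t\le s\le N}\bigl(1-\kappa_s(S)\bigr)\le\alpha\,|[N]\setminus S| .
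\end{equation}
One should think of the players as the endpoints of an edge with deadline $s$, and of $\kappa_s$ as the part of the edge that is charged to the left endpoint. The maxima appear because the $t$-th edge of a vertex may have any deadline $s\ge t$.

The value of the game is governed by the boundary value problem
\begin{equation}\label{eq:ode}
\alpha f'=1+\frac{f}{1-g},\qquad -\alpha g'=1+\frac{g}{1-f},\qquad f(0)=g(1)=0,
\end{equation}
for functions $f,g:[0,1]\to[0,1)$. Note that $f$ must increase and $g$ must decrease. We prove the following lemma in Appendix~\ref{app:ode}.

\begin{lemma}\label{lem:ode}
System \eqref{eq:ode} has a solution for $\alpha=\as$. Conversely, let $\alpha>0$, and suppose that Lipschitz functions $f,g:[0,1]\to[0,1)$ satisfy $\alpha f'\ge1+\frac f{1-g}$ and $-\alpha g'\ge1+\frac g{1-f}$ almost everywhere. Then $\alpha\ge\as$.
\end{lemma}

We turn a solution of \eqref{eq:ode} into a strategy in Lemma~\ref{lem:strategy}, and use the strategy to bound the dual of \eqref{eq:lp} in Lemma~\ref{lem:lp}.

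\begin{lemma}\label{lem:strategy}
For every $\alpha>\as$ there is an $\alpha$-affordable strategy that is monotone, meaning that $\kappa_s(S)\le\kappa_s(S')$ whenever $S\subseteq S'$.
\end{lemma}
\begin{proof}
Let $(f,g)$ solve \eqref{eq:ode} for $\as$. Choose an integer $M$ such that $\eps:=1/M$ satisfies $\as(1+\eps)\le\alpha$. The strategy maintains a time $t$, a boundary $\kappa\in[0,1]$, and two \emph{backlog} functions $A,B:[0,1]\to\mathbb R_{\ge0}$. Informally, $A(\theta)$ is the time since Left last held $\theta$, and $B(\theta)$ is the same for Right. We ignore the values of $A$ and $B$ at finitely many points.

Initially $t=0$ and $A=B=0$. We start from $\kappa=1$ if $1\in S$, and from $\kappa=0$ otherwise. Each round consists of $M$ steps of the following form, and $\kappa_s$ is the boundary at the end of round $s$.
\begin{itemize}
\item \textbf{(Wait)} Add $\eps$ to $t$, to $A$ on $(\kappa,1)$, and to $B$ on $(0,\kappa)$.
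\item \textbf{(Move)} If the round is Left's, take the largest $\tilde\kappa\in[\kappa,1]$ with $\int_\kappa^{\tilde\kappa}\frac{A}{1-f}\le\as\eps$, and set $A=0$ on $(\kappa,\tilde\kappa)$. If it is Right's, take the smallest $\tilde\kappa\in[0,\kappa]$ with $\int_{\tilde\kappa}^{\kappa}\frac{B}{1-g}\le\as\eps$, and set $B=0$ on $(\tilde\kappa,\kappa)$. In both cases the new boundary is $\tilde\kappa$.
\end{itemize}
Throughout, $A$ vanishes below the boundary and $B$ vanishes above it.

\emph{Affordability.} By symmetry it suffices to consider Left. The quantity $t-A(\theta)$ starts at zero and never decreases, and it equals $s$ at the end of any round $s$ in which Left holds $\theta$. So Left's cost is at most
\[
\Phi:=\int_0^1\Bigl(t-A+\frac{f}{1-g}\,B\Bigr)\dd\theta ,
\]
which is initially zero. By \eqref{eq:ode}, waiting increases $\Phi$ by $\eps\int_0^\kappa(1+\frac f{1-g})=\as\eps f(\kappa)$.

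In a round of Left, the move increases $\Phi$ by $\int_\kappa^{\tilde\kappa}A\le\as\eps(1-f(\kappa))$, since $f$ is increasing. Thus each step adds at most $\as\eps$ to $\Phi$, and the round adds at most $\as$.

In a round of Right, the move decreases $\Phi$ by $\int_{\tilde\kappa}^\kappa\frac{fB}{1-g}\ge\as\eps f(\tilde\kappa)$. Indeed, either $\int_{\tilde\kappa}^\kappa\frac B{1-g}=\as\eps$, or $\tilde\kappa=0$ and $f(\tilde\kappa)=0$. So each step adds at most $\as\eps(f(\kappa)-f(\tilde\kappa))$ to $\Phi$. Over a maximal run of consecutive rounds of Right, this telescopes to at most $\as\eps$. If the run begins with round $1$, then $\kappa=0$ and the sum is zero. Every other run is preceded by a round of Left. Therefore $\Phi\le\as(1+\eps)|S\cap[N]|$ after $N$ rounds.

\emph{Monotonicity.} Consider the continuous nondecreasing function
\[
W(\theta):=\int_0^\theta\frac A{1-f}-\int_\theta^1\frac B{1-g},
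\]
which vanishes at $\kappa$. Waiting adds $\eps\int_\kappa^\theta\frac1{1-f}$ to $W(\theta)$ if $\theta\ge\kappa$, and adds $-\eps\int_\theta^\kappa\frac1{1-g}$ otherwise. This increment is nonincreasing in $\kappa$.

Let $\phi(w):=\min\{w,0\}+\max\{w-\as\eps,0\}$, which is nondecreasing and satisfies $\phi(w)\le w$. A move for Left sets the boundary to $\max\{\theta:W(\theta)\le\as\eps\}$ and replaces $W$ by $\phi(W)$. A move for Right sets the boundary to $\min\{\theta:W(\theta)\ge-\as\eps\}$ and replaces $W$ by $-\phi(-W)$.

Now compare the executions on $S\subseteq S'$, marking the second with primes. We claim that $\kappa\le\kappa'$ and $W\ge W'$ at all times. This holds initially. By the formulas above, it is preserved by waiting, and by moves made for the same player in both executions. In the remaining case, the first execution moves for Right and the second for Left. Then $\kappa$ and $W'$ do not increase, while $\kappa'$ and $W$ do not decrease, so the claim is again preserved.
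\end{proof}

\begin{lemma}\label{lem:lp}
For admissible deadlines, the optimum of \eqref{eq:lp} is at most $\as$.
\end{lemma}
\begin{proof}
Let $N$ be the largest deadline, and fix $\alpha>\as$. By the minimax theorem, it suffices to show that all nonnegative weights $(y_{vt})_{v\in V,\,t\in[N]}$ satisfy
\begin{equation}\label{eq:dual}
\sum_{e}w_e\le\alpha\sum_{v,t}y_{vt},\qquad\text{where } w_e:=\min_{t\le d(e)}(y_{ut}+y_{vt})\ \text{ for } e=\{u,v\}.
\end{equation}

Take the strategy of Lemma~\ref{lem:strategy}, and for $S\subseteq[N]$ let $\sigma_s(S):=\frac12\bigl(\kappa_s(S)+1-\kappa_s([N]\setminus S)\bigr)$. The function $\sigma_s$ is nonnegative and monotone, depends only on $S\cap[s]$, and satisfies $\sigma_s(S)+\sigma_s([N]\setminus S)=1$. Hence
\begin{equation}\label{eq:cover}
\sigma_s(S)+\sigma_s(S')\ge1\qquad\text{whenever } S\cup S'\supseteq[s].
\end{equation}
Sort the edges at a vertex $v$ by deadline. By admissibility, the $t$-th of them has deadline at least $t$. Applying the first inequality of \eqref{eq:afford} to $S$ and the second to $[N]\setminus S$, we get
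\begin{equation}\label{eq:budget}
\sum_{e\ni v}\sigma_{d(e)}(S)\le\sum_{t=1}^N\max_{t\le s\le N}\sigma_s(S)\le\alpha|S|.
\end{equation}

For $\lambda>0$ let $S_v(\lambda):=\{t:y_{vt}\ge\lambda\}$. Let each edge $e$ charge each of its endpoints $v$ the amount $\int_0^\infty\sigma_{d(e)}(S_v(\lambda))\dd\lambda$. If $e=\{u,v\}$ and $0<\lambda<w_e$, then $S_u(\lambda)\cup S_v(w_e-\lambda)\supseteq[d(e)]$. So by \eqref{eq:cover}, the two charges of $e$ sum to at least $w_e$. By \eqref{eq:budget}, the total charge to $v$ is at most $\alpha\int_0^\infty|S_v(\lambda)|\dd\lambda=\alpha\sum_ty_{vt}$. This proves \eqref{eq:dual}.
\end{proof}

\begin{theorem}\label{thm:upper}
On any simple graph or bipartite multigraph with admissible deadlines, Algorithm~\ref{alg} computes a proper edge coloring in which every edge $e$ has color at most $\as d(e)+16\sqrt{d(e)}$.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:round} and Lemma~\ref{lem:lp}, an edge of deadline $d\ge1$ has color at most $\as(\sqrt d+1)^2+5(\sqrt d+1)\le\as d+16\sqrt d$.
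\end{proof}

\section{A matching lower bound}\label{sec:lower}

\paragraph{Analysis overview.}
We now reverse both steps of Section~\ref{sec:upper}. Lemma~\ref{lem:nostrategy} shows that no strategy does better than $\as$. Lemma~\ref{lem:graph} then reads a certificate of this infeasibility as a graph.

The first step is a bootstrapping argument. Since the players must pay for what they held in the past, the boundary cannot move quickly. A boundary that moves slowly makes a player keep paying after its awards have stopped. The player must save for these payments, which slows the boundary further. Repeating this reasoning leads to a fixed point, and the fixed point satisfies a discrete form of \eqref{eq:ode}.

\begin{lemma}\label{lem:nostrategy}
If an $\alpha$-affordable strategy exists, then $\alpha\ge\as$.
\end{lemma}
\begin{proof}
\emph{Tokens.} Fix an integer $r\ge2$, and replace the interval by tokens $1,\dots,r$. In round $s$, Left holds the first $k_s:=\min\{r,\lfloor(r+1)\kappa_s\rfloor\}$ tokens and Right holds the rest. We have $k_s\le(r+1)\kappa_s$ and $r-k_s\le(r+1)(1-\kappa_s)$. So by \eqref{eq:afford}, each player satisfies at all times
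\begin{equation}\label{eq:tokens}
\sum_{i=1}^r(\text{last round in which it held token } i)\le\alpha(r+1)\cdot(\text{number of rounds awarded to it}).
\end{equation}
In particular, a player who is awarded no further rounds eventually holds no token.

The tokens whose holder in round $s$ differs from their holder in round $s-1$ are \emph{transferred in round $s$}. We transfer them one at a time, in the order that keeps Left's tokens an initial segment. Consider a transfer of token $j$ in round $s$, in some play of the game. At this moment Left has all tokens $i<j$ and Right has all tokens $i>j$. We attach the following numbers to this transfer.
\begin{itemize}
\item For $i\ne j$, let $h_i$ be the round of the latest earlier transfer of $i$, or $0$ if there is none. Let $h_j:=s$.
\item For $i<j$, let $T_i$ be the round of the next transfer of $i$, if all rounds after $s$ are awarded to Right.
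\item For $i>j$, let $T_i$ be the round of the next transfer of $i$, if all rounds after $s$ are awarded to Left.
\end{itemize}
Suppose that all later rounds go to Right. Then Left holds each $i<j$ in round $T_i-1$, holds $j$ in round $s-1$ or $s$, and holds each $i>j$ with $h_i>0$ in round $h_i-1$. So \eqref{eq:tokens} gives
\[
\sum_{i<j}T_i+s+\sum_{i>j}h_i-r\le\alpha(r+1)\,|S\cap[s]| .
\]
Add the mirror inequality for Right, and put $\Lambda:=\alpha(r+1)+1$. Every transfer with $s\ge2r$ then satisfies
\begin{equation}\label{eq:basic}
2s+\sum_{i\ne j}(h_i+T_i)\le\Lambda s .
\end{equation}

\emph{Valid matrices.} Call a nonnegative $r\times r$ matrix $K$ with zero diagonal \emph{valid} if, in every play, every transfer of a token $j$ in a round $s\ge2r$ satisfies $s\ge\sum_lK_{jl}h_l$. The zero matrix is valid, and the set of valid matrices is closed.

This set is also bounded. After $2r$ arbitrary rounds, award rounds to Right until it holds all tokens, then to Left until it does, and then to Right again. In the last of these phases, each token is transferred at a moment when all the $h_l$ are positive. We call such transfers \emph{positive}. A positive transfer of $j$ bounds row $j$ of every valid matrix.

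\emph{Improving a valid matrix.} Let $K$ be valid, and define recursively
\[
R_i:=1+\sum_{l<i}R_lK_{li},\qquad Q_i:=1+\sum_{l>i}Q_lK_{li}.
\]
Fix a transfer of $j$ in a round $s\ge2r$, award all later rounds to Right, and consider the next transfer of a token $i<j$. When it occurs, no token $l<i$ has moved since the transfer of $j$. Each token $l$ with $i<l<j$ has already made its transfer of round $T_l$. Each token $l\ge j$ was last transferred no earlier than round $h_l$. So the validity of $K$ gives
\[
T_i\ge\sum_{i<l<j}K_{il}T_l+\sum_{l<i\text{ or }l\ge j}K_{il}h_l .
\]
Multiply by $R_i$ and sum over $i<j$. On the right, $T_l$ has coefficient $R_l-1$ and $h_j=s$ has coefficient $R_j-1$. Hence
\[
\sum_{i<j}T_i\ge(R_j-1)s+\sum_{l>j}h_l\sum_{i<j}R_iK_{il}+\sum_{l<j}h_l\sum_{l<i<j}R_iK_{il}.
\]
Substituting this bound and its mirror image into \eqref{eq:basic}, we obtain $(\Lambda-R_j-Q_j)\,s\ge\sum_{l\ne j}H_{jl}h_l$, where
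\[
H_{jl}:=
\begin{cases}
1+\sum_{i<j}R_iK_{il}+\sum_{j<i<l}Q_iK_{il}&\text{if } l>j,\\[2pt]
1+\sum_{i>j}Q_iK_{il}+\sum_{l<i<j}R_iK_{il}&\text{if } l<j.
\end{cases}
\]
Applied to a positive transfer, this shows that $\Lambda>R_j+Q_j$. Therefore the matrix $\Psi(K)$ with zero diagonal and off-diagonal entries $H_{jl}/(\Lambda-R_j-Q_j)$ is valid as well.

The quantities $R_i$, $Q_i$ and $H_{jl}$ are polynomials in the entries of $K$ with nonnegative coefficients. So $\Psi$ is continuous and entrywise monotone on the valid matrices. The sequence $0,\Psi(0),\Psi^2(0),\dots$ thus increases to a valid matrix $K$ with
\begin{equation}\label{eq:fixed}
(\Lambda-R_j-Q_j)K_{jl}=H_{jl}\qquad\text{for all } j\ne l .
\end{equation}

\emph{Solving the fixed point equations.} If $j+1<l$, then $H_{j+1,l}-H_{jl}=R_jK_{jl}-Q_{j+1}K_{j+1,l}$. Also, $H_{l-1,l}=R_l-R_{l-1}K_{l-1,l}$. So \eqref{eq:fixed} yields
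\begin{equation}\label{eq:rec}
(\Lambda-Q_j)K_{jl}=(\Lambda-R_{j+1})K_{j+1,l}\quad(j+1<l),\qquad\qquad(\Lambda-Q_{l-1})K_{l-1,l}=R_l .
\end{equation}
Let $l<r$. By the first identity, the ratio $K_{i,l+1}/K_{il}$ is the same for all $i<l$. Evaluating it at $i=l-1$ with \eqref{eq:rec}, we find that it equals $(\Lambda-R_l)K_{l,l+1}/R_l$. Put $f_l:=1-1/R_l$ and $g_l:=1-1/Q_l$, which lie in $[0,1)$. Then
\[
R_{l+1}-1=\sum_{i\le l}R_iK_{i,l+1}
=K_{l,l+1}\Bigl(R_l+(R_l-1)\frac{\Lambda-R_l}{R_l}\Bigr)
=\frac{R_{l+1}}{\Lambda-Q_l}\,(1+\Lambda f_l).
\]
(This also holds for $l=1$, where $R_1=1$.) Dividing by $R_{l+1}$ and rearranging gives the first identity below. The second is its mirror image.
\[
\Lambda(f_{l+1}-f_l)=1+\frac{f_{l+1}}{1-g_l},\qquad
\Lambda(g_l-g_{l+1})=1+\frac{g_l}{1-f_{l+1}} .
\]

Let $f$ and $g$ interpolate the values $f_l$ and $g_l$ linearly between the points $\frac{l-1}{r-1}$. Between the $l$-th point and the next, we have $f\le f_{l+1}$ and $g\le g_l$. So $f$ and $g$ satisfy the inequalities of Lemma~\ref{lem:ode} with parameter $\Lambda/(r-1)$. It follows that $\frac{\alpha(r+1)+1}{r-1}\ge\as$, and letting $r\to\infty$ completes the proof.
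\end{proof}

Next we obtain a graph in which the edges with late deadlines have small vertex covers. In such a graph, a color that is introduced late cannot be used on many edges.

\begin{lemma}\label{lem:graph}
For every $0<\alpha<\as$ there are a bipartite multigraph with admissible deadlines in some set $[N]$, and vertex sets $U_1,\dots,U_N$, with two properties. Every edge of deadline at least $t$ has an endpoint in $U_t$, and the number of edges exceeds $\alpha\sum_t|U_t|$.
\end{lemma}
\begin{proof}
A \emph{history} of length $s$ lists the awards of the first $s$ rounds. A strategy assigns a number $\kappa(\eta)\in[0,1]$ to each nonempty history $\eta$. We call $\kappa(\eta)$ Left's \emph{share} at $\eta$, and $1-\kappa(\eta)$ Right's share.

A \emph{type} $\tau$ consists of a player, a history of some length $N_\tau$, and integers $s_1,\dots,s_{N_\tau}$ with $t\le s_t\le N_\tau$. Let $b_\tau$ be the number of rounds that this history awards to this player. Let $a_\tau(\eta)$ be the number of indices $t$ for which $\eta$ is the prefix of length $s_t$ of this history. Then \eqref{eq:afford} says exactly that
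\[
\sum_\eta a_\tau(\eta)\cdot(\text{the share of $\tau$'s player at }\eta)\le\alpha b_\tau\qquad\text{for every type }\tau .
\]
By Lemma~\ref{lem:nostrategy}, no strategy satisfies all these linear constraints. The strategies form a compact product of intervals, so some finite set of types is already infeasible. By the minimax theorem, there are weights $\mu_\tau\ge0$ on these types such that every strategy violates the weighted sum of their constraints, by a margin bounded away from zero. After perturbing and scaling, we may take the weights to be integers.

Let $D_L(\eta)$ be the sum of $\mu_\tau a_\tau(\eta)$ over Left's types, and $D_R(\eta)$ the same sum over Right's types. Choosing each $\kappa(\eta)\in\{0,1\}$ to minimize the weighted sum gives
\begin{equation}\label{eq:farkas}
\sum_\eta\min\{D_L(\eta),D_R(\eta)\}>\alpha\sum_\tau\mu_\tau b_\tau .
\end{equation}

Create $\mu_\tau$ vertices of each type $\tau$, on the side of its player. Give each of them $a_\tau(\eta)$ half-edges labeled $\eta$. For each $\eta$, join $\min\{D_L(\eta),D_R(\eta)\}$ pairs of half-edges labeled $\eta$ from opposite sides, and discard the others. The deadline of such an edge is the length of $\eta$. Since $s_t\ge t$, the deadlines are admissible.

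Let $N$ be the largest $N_\tau$, and let $U_t$ consist of the vertices whose history awards round $t$ to their own player. Then $\sum_t|U_t|=\sum_\tau\mu_\tau b_\tau$, so \eqref{eq:farkas} is the required bound on the number of edges. Finally, the endpoints of an edge of deadline at least $t$ belong to different players, and their histories agree on round $t$. So one of them lies in $U_t$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $0<\alpha<\as$ there are constants $C$ and $N$ such that the following holds for every integer $D\ge1$. There is an edge-ordered simple bipartite graph $G$ on $CD$ vertices, with prefixes $G_1\subseteq\dots\subseteq G_N=G$, each empty or of maximum degree between $D$ and $ND$, such that every random proper edge coloring of $G$ satisfies both of the following.
\begin{itemize}
\item For some $s$, the expected number of colors on $G_s$ exceeds $\alpha\Delta(G_s)$.
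\item For some $s$, the number of colors on $G_s$ exceeds $\alpha\Delta(G_s)$ with probability at least $1/N$.
\end{itemize}
\end{theorem}
\begin{proof}
Take the multigraph of Lemma~\ref{lem:graph}, and number its edges $0,\dots,m-1$. Replace each vertex $v$ by copies $(v,x)$ for $x\in\mathbb Z_{mD}$. Replace edge number $i$, with left endpoint $u$ and right endpoint $v$, by the edges
\[
\{(u,x),\,(v,x+iD+k)\}\qquad\text{for } x\in\mathbb Z_{mD}\text{ and } 0\le k<D .
\]
The resulting graph $G$ is simple and has $m^2D^2$ edges. Order them by the deadline of the original edge, and let $G_s$ consist of those with original deadline at most $s$. Then $\Delta(G_s)$ is a multiple of $D$, and $\Delta(G_s)\le sD$ by admissibility.

Let $\nu_t$ be the size of a maximum matching in $G\setminus G_{t-1}$, where $G_0$ is empty. Then $\nu_1\ge\dots\ge\nu_{N+1}=0$. The copies of $U_t$ cover the edges of $G\setminus G_{t-1}$, so $\nu_t\le mD|U_t|$.

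Fix a proper coloring of $G$, and let $c_s$ be the number of colors on $G_s$. A color that first appears in $G_t$ is used on at most $\nu_t$ edges. Summing by parts,
\[
\sum_{s=1}^N(\nu_s-\nu_{s+1})\,c_s=\sum_{t=1}^N(c_t-c_{t-1})\,\nu_t\ \ge\ m^2D^2\ >\ \alpha mD^2\sum_{t=1}^N|U_t|\ \ge\ \alpha D\sum_{t=1}^N\nu_t=\sum_{s=1}^N(\nu_s-\nu_{s+1})\,\alpha sD .
\]
The weights $\nu_s-\nu_{s+1}$ are nonnegative and do not depend on the coloring, so taking expectations proves the first claim. The same inequality shows that every coloring has $c_s>\alpha sD$ for at least one of the $N$ indices $s$, which proves the second.
\end{proof}

To deduce Theorem~\ref{thm:intro-lower}, run the online algorithm on $G$. It colors $G_s$ exactly as it would if the input ended there. This remains true if it is given the vertex set, the sequence $G$, and the bounds $D\le\Delta\le ND$ in advance. Adding isolated vertices extends the lower bound to any slower growth of $\Delta$ with $n$.

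\begin{remark}
The deadlines $sD$ in the proof above are admissible for $G$, so the factor $\as$ in Theorem~\ref{thm:upper} is optimal. In terms of switch or coflow scheduling \cite{rs}, admissible deadlines are those that each port could meet if it were scheduled on its own. Thus $\as$ is the exact asymptotic factor by which such deadlines must be stretched so that all ports can meet them together.
\end{remark}

\begin{thebibliography}{BSVW24b}

\bibitem[BF81]{bf} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 1981.

\bibitem[BGW21]{bgw} S.~Bhattacharya, F.~Grandoni and D.~Wajc. Online edge coloring algorithms via the nibble method. \emph{SODA}, 2021. arXiv:2010.16376.

\bibitem[BMN92]{bmn} A.~Bar-Noy, R.~Motwani and J.~Naor. The greedy algorithm is optimal for on-line edge coloring. \emph{Information Processing Letters}, 1992.

\bibitem[BSVW24a]{simple} J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc. Simple and asymptotically optimal online bipartite edge coloring. \emph{SOSA}, 2024.

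\bibitem[BSVW24b]{easy} J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc. Online edge coloring is (nearly) as easy as offline. \emph{STOC}, 2024. arXiv:2402.18339.

\bibitem[BSVW25]{sharp} J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc. Online edge coloring: sharp thresholds. \emph{FOCS}, 2025. arXiv:2507.21560.

\bibitem[CPW19]{cpw} I.~R. Cohen, B.~Peng and D.~Wajc. Tight bounds for online edge coloring. \emph{FOCS}, 2019. arXiv:1904.09222.

\bibitem[GKM+19]{gkmsw} B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson and D.~Wajc. Online matching with general arrivals. \emph{FOCS}, 2019. arXiv:1904.08255.

\bibitem[KMMO94]{kmmo} A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch and S.~Owicki. Competitive randomized algorithms for nonuniform problems. \emph{Algorithmica}, 1994.

\bibitem[K\"on16]{konig} D.~K\"onig. \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre. \emph{Mathematische Annalen}, 1916.

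\bibitem[Lov83]{lovasz} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.

\bibitem[RS25]{rs} L.~Rohwedder and L.~Schnaars. 3.415-approximation for coflow scheduling via iterated rounding. arXiv:2502.21197, 2025.

\bibitem[Viz64]{vizing} V.~G. Vizing. On an estimate of the chromatic class of a $p$-graph. \emph{Diskretnyi Analiz}, 1964.

\end{thebibliography}

\appendix
\section*{APPENDIX}
\section{Solving the boundary value problem}\label{app:ode}

Here we prove Lemma~\ref{lem:ode} and evaluate $\as$. Let $F(t):=2-6t^2+(\pi-6\arctan t)(t+t^3)$ be the function in \eqref{eq:const}. On $[0,1/\sqrt3]$ we have
\[
F'(t)=(\pi-6\arctan t)(1+3t^2)-18t,\qquad F''(t)\le 6\pi t-24<-13 .
\]
Since $F'(0)>0>F'(1/\sqrt3)$, the maximum is attained in the interior. Moreover, $F(0.136)=2.21184\ldots$ and $0<F'(0.136)<0.012$, so the bound on $F''$ gives $2.21184\le\max F\le2.21186$. Hence $\as=1.8084\ldots$.

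\begin{proof}[Proof of Lemma~\ref{lem:ode}]
We first show that \eqref{eq:ode} is solvable for $\alpha>0$ if and only if $\alpha=4/F(t)$ for some $t\in(0,1/\sqrt3)$.

\emph{Necessity.} Given a solution, let $p:=1-f$ and $q:=1-g$, and put $z:=p+q-1$ and $\delta:=p-q$. The system becomes
\begin{equation}\label{eq:pq}
\alpha p'=-\frac{1-\delta}{q},\qquad\alpha q'=\frac{1+\delta}{p},\qquad p(0)=q(1)=1 .
\end{equation}
These two differential equations are equivalent to
\begin{equation}\label{eq:zd}
\alpha z'=\frac{\delta z}{pq},\qquad\alpha\delta'=-\frac{1+z-\delta^2}{pq}.
\end{equation}
As $\alpha(pq)'=2\delta$, the ratio $z^2/(pq)$ is a constant $c$. Evaluating it at the endpoints gives $c=q(0)=p(1)\in(0,1)$. So $z$ stays positive, and $(z,\delta)$ travels from $(c,1-c)$ to $(c,c-1)$.

Write $c=4\sin^2\beta$ with $\beta\in(0,\pi/6)$, and let $k:=4/c-1=\cot^2\beta$. Since $4pq=(1+z)^2-\delta^2$, the relation $pq=z^2/c$ is equivalent to
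\begin{equation}\label{eq:ellipse}
\delta^2+kz^2-2z=1 .
\end{equation}
Change variables by $\mathrm d\theta=(\alpha z/c)\dd\tau$. Given \eqref{eq:ellipse}, the equations \eqref{eq:zd} are equivalent to
\begin{equation}\label{eq:osc}
\frac{\mathrm dz}{\mathrm d\tau}=\delta,\qquad\frac{\mathrm d\delta}{\mathrm d\tau}=1-kz .
\end{equation}
Thus the point $(\sqrt k\,\delta,\;kz-1)$ rotates counterclockwise at angular speed $\sqrt k$. It starts at $(\cos3\beta,\sin3\beta)/\sin\beta$ and ends at $(-\cos3\beta,\sin3\beta)/\sin\beta$. It stays in the upper half-plane, because $\delta'<0$ by \eqref{eq:pq}. So the motion lasts for time $\tau_1=(\pi-6\beta)\tan\beta$.

As $\theta$ ranges over $[0,1]$, we have $\int_0^{\tau_1}z\dd\tau=c/\alpha$. Integrating the second equation of \eqref{eq:osc} therefore gives $-2(1-c)=\tau_1-kc/\alpha$, that is,
\begin{equation}\label{eq:alpha}
\alpha=\frac{4\cos^2\beta}{2-8\sin^2\beta+(\pi-6\beta)\tan\beta}=\frac4{F(\tan\beta)} .
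\end{equation}

\emph{Sufficiency.} Given $\beta\in(0,\pi/6)$, define $c$, $k$ and $\tau_1$ as above, and define $\alpha$ by \eqref{eq:alpha}. Solve \eqref{eq:osc} on $[0,\tau_1]$, starting from $(c,1-c)$. The solution ends at $(c,c-1)$, and satisfies $kz>1$ and $|\delta|\le1-c$ throughout. Equation \eqref{eq:ellipse} holds initially and is preserved by \eqref{eq:osc}. Hence $p:=(1+z+\delta)/2$ and $q:=(1+z-\delta)/2$ have positive sum and product, so both are positive.

By \eqref{eq:alpha}, the variable $\theta=\int(\alpha z/c)\dd\tau$ ranges over $[0,1]$, and the equivalences above give \eqref{eq:pq}. Finally, $p$ decreases from $1$ and $q$ increases to $1$. So $f=1-p$ and $g=1-q$ take values in $[0,1)$ and solve \eqref{eq:ode}. Taking $\tan\beta$ to be the maximizer of $F$ proves the first part of the lemma.

\emph{From inequalities to equations.} Let $(f,g)$ satisfy the inequalities in the second part of the lemma. Consider the operator
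\[
(\tilde f,\tilde g)\ \longmapsto\ \Bigl(\theta\mapsto\frac1\alpha\int_0^\theta\Bigl(1+\frac{\tilde f}{1-\tilde g}\Bigr),\ \ \theta\mapsto\frac1\alpha\int_\theta^1\Bigl(1+\frac{\tilde g}{1-\tilde f}\Bigr)\Bigr)
\]
on pairs of continuous functions with $0\le\tilde f\le f$ and $0\le\tilde g\le g$. This operator is monotone, and integrating the inequalities shows that the image of $(f,g)$ is pointwise at most $(f,g)$. Its iterates starting from $(0,0)$ therefore increase and stay below $(f,g)$, which is bounded away from $1$. By monotone convergence, their limit satisfies the two integral equations, and hence solves \eqref{eq:ode}. By the necessity part, $\alpha\ge\as$.
\end{proof}

\end{document}
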